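\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that kite graphs maximize the principal ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dividing the largest entry of the principal eigenvector of a connected graph by the smallest gives its principal ratio. A conjecture of Cioab\u{a} and Gregory says that among connected graphs of order $n$ this ratio is largest for a kite graph. Tait and Tobin proved this for large $n$, and Liu and He for $n \geq 5000$. We give a short proof, based on convexity, that works for every $n$.
\end{abstract}

\section{Introduction}

A connected graph is regular precisely when its principal eigenvector is constant, so the spread of the entries of this vector measures the irregularity of the graph. This paper gives a short determination of the graphs that are most irregular in this sense.

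Our graphs are finite and simple. For a connected graph $G$ we write $\lambda_1(G)$ for the largest eigenvalue of its adjacency matrix, and we call a positive eigenvector $x$ for this eigenvalue a \textit{principal eigenvector}. The \textit{principal ratio} of $G$ is
\[ \gamma(G) = \frac{\max_v x(v)}{\min_v x(v)}. \]
The \textit{kite graph} $P_r \cdot K_s$ consists of a clique on $s$ vertices and a path on $r$ vertices which meets the clique only in one of its ends. It has $r+s-1$ vertices. Cioab\u{a} and Gregory \cite{CG} conjectured that kite graphs maximize $\gamma$ among connected graphs of a given order. This is trivial for $n \leq 3$, where every connected graph is a path or a clique, and we prove it for all other $n$.

\begin{theorem}\label{main}
For every $n \geq 4$, each connected graph on $n$ vertices with maximum principal ratio is a kite graph $P_r \cdot K_s$ with $r \geq 2$ and $s \geq 3$.
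\end{theorem}

Tait and Tobin \cite{TT} proved Theorem~\ref{main} for sufficiently large $n$. They first compare the extremal graph with two kites, which shows that it consists of a pendant path and the closed neighborhood of one vertex. Most of their work goes into ruling out extra edges at the place where these two parts meet. For this they find the length of the path asymptotically, and estimate how the eigenvalue and the eigenvector change when edges are added and when edges are deleted. Liu and He \cite{LH} reached $n \geq 5000$ by carrying out the same plan with explicit estimates. We know of no earlier proof for all $n$. Kite graphs are also extremal for the signless Laplacian principal ratio when $n$ is large \cite{LHH}, and for the ratio of the $\ell^1$ and $\ell^2$ norms of the principal eigenvector \cite{CH}.

We keep the opening comparison of Tait and Tobin, and reprove it in Lemmas~\ref{first_kite} and~\ref{second_kite}. Our contribution is to replace the remainder of their argument by one inequality (Lemma~\ref{key}) and the observation that this inequality involves a convex function of the eigenvalue. The same two kites then finish the proof. No asymptotics, perturbation estimates or computations are needed.

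\section{Preliminaries}

We write $N(v)$ for the neighborhood of a vertex $v$, and put $N[v] = N(v) \cup \{v\}$ and $x(S) = \sum_{v \in S} x(v)$. If $x$ is a principal eigenvector with eigenvalue $\lambda$, then
\[ x(N(v)) = \lambda x(v) \qquad \text{and} \qquad x(N[v]) = (\lambda+1)x(v). \]
From Perron--Frobenius theory we use that a connected graph $G$ has a principal eigenvector, unique up to scaling, and that $\lambda_1(F) < \lambda_1(G)$ for every proper subgraph $F$ of $G$.

Define polynomials $p_j$ by
\[ p_{-1} = 0, \qquad p_0 = 1, \qquad p_{j+1}(z) = z\,p_j(z) - p_{j-1}(z). \]
For $j \geq 1$, $p_j$ is the characteristic polynomial of the path $P_j$. It is therefore monic, and its roots are real and at most $\lambda_1(P_j) < 2$. If a connected graph $G$ contains a path on $d+1$ vertices, then $P_1, \ldots, P_d$ are proper subgraphs of $G$, and so
\begin{equation}\label{monotone}
p_1, \ldots, p_d \text{ are positive and strictly increasing on } [\lambda_1(G), \infty).
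\end{equation}

A path $v_0, \ldots, v_d$ is \textit{pendant} if $v_0$ has degree $1$ and $v_1, \ldots, v_{d-1}$ have degree $2$. The first lemma is a polynomial form of a bound from \cite{CG, TT}.

\begin{lemma}\label{path}
Let $v_0, \ldots, v_d$ be a path in a connected graph with principal eigenvector $x$ and largest eigenvalue $\lambda$. For $0 \leq i < d$, let $e_i$ be the sum of $x$ over the neighbors of $v_i$ that are not next to $v_i$ on the path. Then
\[ x(v_j) + e_{j-1} \leq p_j(\lambda)\, x(v_0) \qquad (1 \leq j \leq d). \]
If the path is pendant, then $x(v_j) = p_j(\lambda)\, x(v_0)$ for $0 \leq j \leq d$.
\end{lemma}
\begin{proof}
With the convention $x(v_{-1}) = 0$, we have $\lambda x(v_j) - x(v_{j-1}) = x(v_{j+1}) + e_j$ for $0 \leq j < d$. Induction on $j$, using the recurrence for $p_j$, gives
\[ p_j(\lambda)\, x(v_0) = x(v_j) + \sum_{i=0}^{j-1} p_{j-1-i}(\lambda)\, e_i \qquad (0 \leq j \leq d). \]
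The terms of the sum are nonnegative by \eqref{monotone}, and the last of them is $e_{j-1}$. For a pendant path they all vanish.
\end{proof}

We also need the eigenvalue equation of a kite. This is a routine calculation, and its analogue for double kites appears in \cite{LTW}.

\begin{lemma}\label{kite}
Let $d \geq 1$ and $m \geq 0$, and let $H = P_{d+1} \cdot K_{m+1}$ and $\mu = \lambda_1(H)$. Then $\mu > m$, $\gamma(H) \geq p_d(\mu)$, and
\[ \mu + 1 = \frac{p_{d-1}(\mu)}{p_d(\mu)} \left( 1 + \frac{1}{\mu - m} \right). \]
\end{lemma}
\begin{proof}
We have $\mu > m$ because $K_{m+1}$ is a proper subgraph of $H$. Let $v_0, \ldots, v_d$ be the pendant path, with $v_d$ in the clique, and scale the principal eigenvector so that $x(v_d) = 1$. By Lemma~\ref{path}, $x(v_0) = 1/p_d(\mu)$, so $\gamma(H) \geq p_d(\mu)$. The same lemma shows that the entry at $v_{d-1}$ is $\tau = p_{d-1}(\mu)/p_d(\mu)$.

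Let $S$ be the sum of the entries at the $m$ clique vertices other than $v_d$. The eigenvector equation at $v_d$ is $\mu = \tau + S$, and the equations at those $m$ vertices add up to $\mu S = m + (m-1)S$. Hence $(\mu - m + 1)(\mu - \tau) = m$, which rearranges to $(\mu+1)(\mu-m) = \tau(\mu - m + 1)$.
\end{proof}

The proof of Theorem~\ref{main} in Section~\ref{sec_proof} has three steps.

\begin{enumerate}
\item Comparison with two consecutive kites confines the largest eigenvalue of the extremal graph to an interval $[\mu, m+1]$. It also shows that, on a shortest path from the smallest entry to the largest, only the last two vertices can have neighbors off the path (Lemmas~\ref{first_kite} and~\ref{second_kite}).
\item The equation in Lemma~\ref{kite} has a counterpart in the extremal graph, in the form of an inequality (Lemma~\ref{key}).
\item If the graph is not a kite, this inequality says that a certain convex function is nonnegative at a point of $(\mu, m+1]$. The two kites show that the function is nonpositive at $\mu$ and negative at $m+1$, which is impossible.
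\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

Fix $n \geq 4$ and a connected graph $G$ on $n$ vertices whose principal ratio $\gamma$ is as large as possible. Since $P_n$ is not regular, $\gamma > 1$. Put $\lambda = \lambda_1(G)$, and let $x$ be the principal eigenvector with largest entry $1$. Choose vertices with entries $1/\gamma$ and $1$, and let $v_0, \ldots, v_d$ be a shortest path from the first to the second. This path is induced, and $d \geq 1$. Let $C$ be the set of the remaining vertices, and put
\[ m = |C| = n - d - 1, \qquad U = N(v_{d-1}) \cap C, \qquad t = x(v_{d-1}). \]
We will work with the polynomials
\[ f = p_{d-1}/\gamma \qquad \text{and} \qquad g = p_d/\gamma. \]
Since $x(v_0) = 1/\gamma$, Lemma~\ref{path} gives
\begin{equation}\label{fg}
t \leq f(\lambda) \qquad \text{and} \qquad 1 + x(U) \leq g(\lambda),
\end{equation}
where for $d=1$ the first inequality just says $1/\gamma \leq 1/\gamma$. Finally, let $H = P_{d+1} \cdot K_{m+1}$ and $\mu = \lambda_1(H)$. This kite has $n$ vertices, so $\gamma \geq \gamma(H) \geq p_d(\mu)$ by Lemma~\ref{kite}. In other words,
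\begin{equation}\label{gmu}
g(\mu) \leq 1.
\end{equation}

\begin{lemma}\label{first_kite}
We have $m < \mu \leq \lambda \leq m+1$ and $N(v_d) = C \cup \{v_{d-1}\}$. If $U \neq \emptyset$, then $\mu < \lambda$.
\end{lemma}
\begin{proof}
By \eqref{fg} and \eqref{gmu}, $g(\mu) \leq g(\lambda)$, and the inequality is strict if $U \neq \emptyset$. Both $G$ and $H$ contain a path on $d+1$ vertices, so $g$ is strictly increasing on $[\min(\lambda,\mu), \infty)$ by \eqref{monotone}. Hence $\mu \leq \lambda$, again strictly if $U \neq \emptyset$. As the path is induced, $N(v_d) \subseteq C \cup \{v_{d-1}\}$. Therefore
\[ m < \mu \leq \lambda = x(N(v_d)) \leq |N(v_d)| \leq m+1, \]
which forces $|N(v_d)| = m+1$.
\end{proof}

In particular, the eigenvector equation at $v_d$ reads
\begin{equation}\label{top}
\lambda = t + x(C).
\end{equation}

\begin{lemma}\label{second_kite}
We have $t \leq f(m+1) < 1$, and no vertex $v_i$ with $i \leq d-2$ has a neighbor in $C$.
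\end{lemma}
\begin{proof}
If $d = 1$, then $t = f(m+1) = 1/\gamma < 1$ and there is nothing more to prove. Let $d \geq 2$. The kite $P_d \cdot K_{m+2}$ has $n$ vertices, so by Lemma~\ref{kite} its largest eigenvalue $\mu'$ satisfies $\mu' > m+1$ and $p_{d-1}(\mu') \leq \gamma$. By \eqref{monotone} and \eqref{fg},
\[ t \leq f(\lambda) \leq f(m+1) < f(\mu') \leq 1. \]

Suppose that $y \in C$ is adjacent to $v_i$ with $i \leq d-2$. Since $y$ is also adjacent to $v_d$ and our path is a shortest one, $i = d-2$. Lemma~\ref{path} with $j = d-1$ now gives $t + x(y) \leq f(\lambda) < 1$. The other $m-1$ vertices of $C$ have entries at most $1$, so \eqref{top} gives $\lambda < m$, contrary to Lemma~\ref{first_kite}.
\end{proof}

The next lemma rests on a simple observation: a vertex of $C$ that is not adjacent to $v_{d-1}$ has a smaller entry than $v_d$, and by \eqref{top} this lowers $\lambda$.

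\begin{lemma}\label{key}
We have
\[ \lambda + 1 \leq t \left( 1 + \frac{1 + x(U)}{\lambda - m} \right). \]
\end{lemma}
\begin{proof}
Put $L = 1 + x(C) = \lambda + 1 - t$. If $y \in C \setminus U$, then $N[y] \subseteq C \cup \{v_d\}$ by Lemma~\ref{second_kite}, and so $(\lambda+1)x(y) \leq L$. Since $\lambda + 1 = L + t$, this says that $t\,x(y) \leq L(1 - x(y))$. Summing over $C \setminus U$, and using that $1 - x(y) \geq 0$ for $y \in U$, we get
\[ t\, x(C \setminus U) \leq L \sum_{y \in C} (1 - x(y)) = L(m - \lambda + t). \]
The left side equals $tL - t(1 + x(U))$. Hence $L(\lambda - m) \leq t(1 + x(U))$. Now divide by $\lambda - m > 0$ and add $t$ to both sides.
\end{proof}

It remains to combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that $U = \emptyset$. Suppose not, so that $\mu < \lambda \leq m+1$. If $U = C$, then $N[v_{d-1}] \supseteq N[v_d]$, which gives $t \geq 1$ and contradicts Lemma~\ref{second_kite}. So $U$ is a nonempty proper subset of $C$, and $m \geq 2$.

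For $z > m$ define
\[ h(z) = f(z) \left( 1 + \frac{g(z)}{z - m} \right) - (z+1). \]
The polynomials $f$ and $g$ have positive leading coefficients, and all their roots are real and less than $2 \leq m$. As polynomials in $u = z - m$ they therefore have nonnegative coefficients. Thus $h(z) + z + 1$ is a nonnegative combination of $u^{-1}, 1, u, u^2, \ldots$, and so $h$ is convex on $(m, \infty)$. Note also that $f$ and $g$ are positive on this interval.

At $z = \mu$, we have $g(\mu) \leq 1$ by \eqref{gmu}, and hence also $f(\mu) \leq p_{d-1}(\mu)/p_d(\mu)$. The equation in Lemma~\ref{kite} then gives
\[ h(\mu) \leq 0. \]
At $z = m+1$, we have $f(m+1) < 1$ by Lemma~\ref{second_kite}. Since $p_{d-2}(m+1) \geq 0$, the recurrence gives $g(m+1) \leq (m+1) f(m+1) < m+1$, and so
\[ h(m+1) = f(m+1)\bigl(1 + g(m+1)\bigr) - (m+2) < 0. \]
By convexity, $h$ is negative on all of $(\mu, m+1]$. But $\lambda$ lies in this interval, and $h(\lambda) \geq 0$ by Lemma~\ref{key} and \eqref{fg}. This contradiction proves the claim.

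By the claim and Lemma~\ref{second_kite}, no vertex of the path other than $v_d$ has a neighbor in $C$. So $G$ is a subgraph of $H$. It is not a proper subgraph because $\lambda \geq \mu$, and therefore $G = P_{d+1} \cdot K_{m+1}$.

Finally, we check that $m + 1 \geq 3$. Otherwise $G = P_n$, and $C$ is either empty or a single leaf attached to $v_d$. Then \eqref{top} and $t<1$ give $\lambda < 1 + 1/\lambda$, so $\lambda < (1+\sqrt{5})/2 = \lambda_1(P_4)$. This is impossible for $n \geq 4$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CG}
S.~M. Cioab\u{a} and D.~A. Gregory.
\newblock Principal eigenvectors of irregular graphs.
\newblock \textit{Electron. J. Linear Algebra}, 16:366--379, 2007.

\bibitem{CH}
P.~Csikv\'ari and V.~Harangi.
\newblock The least balanced graphs and trees.
\newblock arXiv:2502.13939, 2025.

\bibitem{LH}
L.~Liu and C.~He.
\newblock Revisiting the maximum principal ratio of graphs.
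\newblock arXiv:2106.10967, 2021.

\bibitem{LHH}
L.~Liu, S.~Hu, and C.~He.
\newblock Maximum principal ratio of the signless Laplacian of graphs.
\newblock arXiv:2204.04650, 2022.

\bibitem{LTW}
L.~Liu, M.~Tait, and Y.~Wang.
\newblock Connected graphs with minimum adjacency spectral gap.
\newblock arXiv:2609.37774, 2026.

\bibitem{TT}
M.~Tait and J.~Tobin.
\newblock Characterizing graphs of maximum principal ratio.
\newblock \textit{Electron. J. Linear Algebra}, 34:61--70, 2018. arXiv:1511.06378.

\end{thebibliography}

\end{document}
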